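\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathscr{X}}
\newcommand\rH{\mathrm{H}}
\newcommand\rM{\mathrm{M}}
\newcommand{\morimukai}[2]{$\mathrm{MM}_{#1 - #2}$}
\newcommand{\stack}[2]{\mathcal{M}^\mathrm{Kss}_{#1, #2}}
\newcommand{\modspace}[2]{\mathrm{M}^\mathrm{Kps}_{#1, #2}}

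\title[On double covers and K-moduli of Fano varieties]{On double covers and singular points \\ of K-moduli of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaloghiros and Petracci found a K-polystable toric Fano $3$-fold $X$ of degree $12$ such that, for all $n \geq 3$, the K-moduli stack and the K-moduli space are singular at $X \times \PP^{n-3}$. We give a short proof of their theorem which involves no computation of deformation spaces, automorphism groups or rings of invariants. One pair of equations yields two smoothings of $X$. Their smooth fibres are K-polystable double covers with different Euler characteristics, and this forces both the stack and the space to be reducible.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of \cite[Theorem~1.1]{KP}, which produced the first singular points on K-moduli stacks of Fano varieties, in every dimension $\geq 3$.

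We first write the toric $3$-fold of \cite{KP} as a double cover of the projective cone over the del Pezzo surface of degree $6$. This cone is a degeneration both of the flag $3$-fold and of $\PP^1 \times \PP^1 \times \PP^1$, and the double cover deforms along with it. We then show that the two resulting smoothings move into disjoint open subsets of the K-moduli stack, and also of the K-moduli space.

\subsection{Reducible K-moduli}

Let $\stack{n}{V}$ be the stack of K-semistable Fano $n$-folds of anticanonical volume $V$, and let $\modspace{n}{V}$ be its good moduli space. The stack is smooth at Fano manifolds, at del Pezzo surfaces and at terminal Fano $3$-folds (see \cite[\S1.1]{KP} and the references there). This fails as soon as canonical singularities are allowed in dimension $3$.

\begin{theorem}[Kaloghiros--Petracci] \label{thm:main}
There is a toric Fano $3$-fold $X$ which is K-polystable, Gorenstein and canonical, has $(-K_X)^3 = 12$, and has the following property. For every $n \geq 3$ and $V = 2n(n-1)(n-2)^{n-2}$, the point $[X \times \PP^{n-3}]$ lies on at least two irreducible components of $\stack{n}{V}$ and on at least two irreducible components of $\modspace{n}{V}$. In particular:
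\begin{enumerate}
\item neither $\stack{3}{12}$ nor $\modspace{3}{12}$ is smooth at $[X]$;
\item for $n \geq 4$, neither $\stack{n}{V}$ nor $\modspace{n}{V}$ is smooth at $[X \times \PP^{n-3}]$.
\end{enumerate}
\end{theorem}

The general results that we quote are stated in \S\ref{sec:prelim}. We construct $X$ and its two smoothings in \S\ref{sec:example}, and we deduce Theorem~\ref{thm:main}, for all $n$ at once, in \S\ref{sec:moduli}.

\subsection{Comparison with earlier work}

The proof in \cite{KP} determines the base of the miniversal deformation of $X$. It does so by combining Altmann's theory at the two isolated singular points with a \v{C}ech computation along the six singular curves. To reach the moduli space, it then finds the automorphism group of $X$ and its action on this base, applies the Luna \'etale slice theorem for stacks, and decomposes a ring of invariants. Higher dimensions require a further argument with the cotangent complex of a product. The later examples of singular K-moduli in \cite{Pet22, PV} also rest on toric deformation theory.

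We need none of these steps. The one computation that replaces the passage from the stack to the space is the identity \eqref{eq:beta}, which shows that the smooth fibres of our families are K-polystable. Besides the existence of K-moduli and Berman's work, which are also used in \cite{KP}, we quote the valuative criterion and the behaviour of K-polystability under Galois covers and products. These results say nothing about deformations or about singularities of moduli.

Each ingredient has precedents. The smoothings of $X$ were first found by Christophersen and Ilten \cite{CI}, and the K-stability of the double covers is due to Dervan \cite{Der} and Li--Sun \cite{LS}; see Remarks~\ref{rem:smoothings} and~\ref{rem:covers}. We prove here what we need of both. Our contribution is to obtain the two smoothings from the single formula \eqref{eq:family}, and to observe that they suffice for the whole of Theorem~\ref{thm:main}.

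\begin{remark}
The computations in \cite[\S3]{KP} give information beyond \cite[Theorem~1.1]{KP}: at $[X]$ the stack has exactly $4$ branches and the space has exactly $3$. We do not recover these numbers. Nor do we discuss \cite[Theorems~1.2 and~1.3]{KP}, which concern other varieties.
\end{remark}

\subsection{Notation and conventions}

The ground field is $\CC$. By a Fano variety we mean a projective klt variety with ample anticanonical class. We write $\chi$ for the topological Euler characteristic. Open and closed subsets of stacks and algebraic spaces are taken in the Zariski topology.

\section{Preliminaries} \label{sec:prelim}

Here we state the published results on which the proof depends.

\subsection{K-stability and K-moduli}

A general reference is \cite{Xu}. Let $(W, \Delta)$ be a log Fano pair of dimension $n$, and let $E$ be a prime divisor over $W$, with log discrepancy $A_{W,\Delta}(E)$. For an ample $\QQ$-divisor $H$ on $W$, set
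\[
S(H;E) = \frac{1}{H^n} \int_0^\infty \vol(H - xE) \, dx .
\]
A change of variable gives $S(cH;E) = c \, S(H;E)$ for $c \in \QQ_{>0}$. Define
\[
\beta_{W,\Delta}(E) = A_{W,\Delta}(E) - S(-K_W - \Delta; E).
\]
We drop $\Delta$ from the notation when it is zero.

\begin{theorem} \label{thm:Kstab}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite{Fuj, Li}; see also \cite[\S2.2]{LZ})} If a log Fano pair $(W,\Delta)$ is K-semistable, then $\beta_{W,\Delta}(E) \geq 0$ for all $E$. If $\beta_{W,\Delta}(E) > 0$ for all $E$, then $(W,\Delta)$ is K-stable, hence K-polystable.
\item \textup{(\cite[Theorem~1.2(2)]{LZ})} Let $Y$ be a Fano variety, $(W,\Delta)$ a log Fano pair, and $f \colon Y \to W$ a finite Galois cover with $K_Y = f^*(K_W + \Delta)$. Then $Y$ is K-polystable if and only if $(W,\Delta)$ is.
\item \textup{(\cite[Theorem~1.1]{Zhu})} A product of two K-polystable Fano varieties is K-polystable.
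\item \textup{(\cite[Theorem~1.1]{Ber})} K\"ahler--Einstein Fano manifolds are K-polystable. In particular, this applies to homogeneous Fano manifolds.
\end{enumerate}
\end{theorem}

The objects of $\stack{n}{V}$ are the $\QQ$-Gorenstein families of K-semistable Fano $n$-folds of volume $V$. A flat projective family of Gorenstein Fano varieties is always $\QQ$-Gorenstein, because its relative dualising sheaf is invertible and commutes with base change.

\begin{theorem}[{\cite{ABHLX, BLX, BX, Jia, Xu20}}] \label{thm:Kmoduli}
The stack $\stack{n}{V}$ is algebraic and of finite type over $\CC$, and its closed points are the K-polystable varieties. It has a good moduli space $\pi \colon \stack{n}{V} \to \modspace{n}{V}$ of finite type over $\CC$.
\end{theorem}

We only use the following topological properties of $\pi$.

\begin{theorem}[{\cite[Theorem~4.16]{Alp}}] \label{thm:alper}
A good moduli space morphism is surjective and closed, and it maps disjoint closed subsets to disjoint subsets.
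\end{theorem}

\subsection{Gorenstein toric Fano varieties} \label{sec:toric}

A full dimensional lattice polytope $Q \subset \RR^r$ is \emph{reflexive} if it is cut out by inequalities $\ell \leq 1$, where the $\ell$ are integral linear forms. Let $R(Q)$ be the semigroup algebra whose basis consists of the monomials $x^{(p,d)}$, with $d \in \ZZ_{\geq 0}$ and $p \in dQ \cap \ZZ^r$, graded by $d$.

If $Q$ is reflexive, then $\Proj R(Q)$ is a toric Fano variety with Gorenstein canonical singularities. Its anticanonical ring is $R(Q)$, and its degree is $r!$ times the Euclidean volume of $Q$ \cite[\S8.3, \S11.4, \S13.4]{CLS}.

\begin{theorem}[{\cite[Corollary~1.2]{Ber}}] \label{thm:toric}
If the barycentre of a reflexive polytope $Q$ is the origin, then $\Proj R(Q)$ is K-polystable.
\end{theorem}

\section{A K-polystable toric Fano $3$-fold with two smoothings} \label{sec:example}

This section is devoted to the proof of the following statement.

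\begin{theorem} \label{thm:example}
Let $X$ be the toric $3$-fold defined in \S\ref{sec:X}. Then:
\begin{enumerate}[label=(\roman*)]
\item $X$ is a K-polystable Fano variety of degree $12$ with Gorenstein canonical singularities;
\item for each $e \in \{-12, -8\}$, there is a flat projective family $\cX \to B$ over a Zariski open neighbourhood $B$ of $0$ in $\AA^1$ such that $\cX_0 \simeq X$ and, for every closed point $t \neq 0$ of $B$, the fibre $\cX_t$ is a smooth K-polystable Fano $3$-fold of degree $12$ with $\chi(\cX_t) = e$.
\end{enumerate}
\end{theorem}

\begin{remark} \label{rem:smoothings}
The smooth fibres in (ii) belong to the Mori--Mukai families \morimukai{2}{6} and \morimukai{3}{1}. That $X$ deforms to these two families, and also to prime Fano $3$-folds of genus $7$, was shown with the help of computer algebra in \cite{CI}, and by means of vanishing cycles in \cite[Theorem~3.1]{KP}. Our family is a double cover of the classical degeneration of a variety to the cone over a hyperplane section \cite{Pin}. For the two smoothings of the cone itself, see \cite[Proposition~2.2]{Pet20}.
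\end{remark}

\begin{remark} \label{rem:covers}
The K-polystability in Lemma~\ref{lem:cover} below is a special case of \cite[Theorem~1.1]{Der}, whose analytic version is \cite[Theorem~6.1]{LS}. Both of our double covers appear among the examples in \cite[\S4]{Der}, and our proof is the interpolation argument of these papers, phrased in terms of $\beta$. Dervan's theorem is mentioned in \cite{KP}, but it plays no role in the proof of \cite[Theorem~1.1]{KP}. A related use of Theorem~\ref{thm:Kstab}(b), for deformations of a toric Fano $3$-fold of degree $18$, occurs in \cite[Example~3.14]{KLPZ}.
\end{remark}

\subsection{Definition and equation of $X$} \label{sec:X}

For $m = (m_1,m_2) \in \RR^2$, set
\[
\|m\| = \max \{ |m_1|, |m_2|, |m_1 - m_2| \}.
\]
The unit ball of this norm is the reflexive hexagon $F$ with vertices $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$. It has area $3$, and $S_6 = \Proj R(F)$ is the smooth del Pezzo surface of degree $6$. As in \cite{KP}, we take the bipyramid over $F$ with apices $(0,0,\pm 1)$, namely
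\[
Q = \{ (m,k) \in \RR^2 \times \RR \ : \ \|m\| + |k| \leq 1 \},
\]
and we set $X = \Proj R(Q)$.

The lattice polytope $Q$ is cut out by the inequalities $\pm \ell \pm k \leq 1$, where $\ell \in \{ m_1, m_2, m_1 - m_2\}$, so it is reflexive. Its volume is $2 \cdot \frac{1}{3} \cdot 3 = 2$, so $(-K_X)^3 = 12$. Since $Q = -Q$, its barycentre is the origin. Thus Theorem~\ref{thm:example}(i) follows from \S\ref{sec:toric}.

\begin{lemma} \label{lem:equation}
Let $u \in R(F)$ be the monomial of degree $1$ given by the origin of $F$. There is an isomorphism of graded rings
\[
R(Q) \simeq R(F)[z,w]/(w^2 - z^2 - u^2), \qquad \deg z = \deg w = 1.
\]
\end{lemma}

\begin{proof}
The ring $R(Q)$ has a basis of monomials $x^{(m,k,d)}$ with $\|m\| + |k| \leq d$, and those with $k = 0$ span $R(F)$. Let $y_+$ and $y_-$ be the monomials of degree $1$ given by the apices of $Q$; they satisfy $y_+ y_- = u^2$. We have
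\[
x^{(m,k,d)} = x^{(m,0,d-|k|)} \, y_\pm^{|k|},
\]
where the sign is that of $k$. Hence $1$ and the positive powers of $y_+$ and of $y_-$ form a basis of $R(Q)$ over $R(F)$. The same elements span $R(F)[y_+,y_-]/(y_+y_- - u^2)$ over $R(F)$, so the natural map from this ring to $R(Q)$ is an isomorphism. Now substitute $y_\pm = w \pm z$.
\end{proof}

\subsection{Double covers of sextic del Pezzo $3$-folds}

In the rest of this section, $(W,L)$ is either of the following polarised $3$-folds:
\begin{enumerate}[label=$\bullet$]
\item the flag $3$-fold, that is, a smooth divisor of type $(1,1)$ in $\PP^2 \times \PP^2$, with $L = \cO_W(1,1)$; it is a $\PP^1$-bundle over $\PP^2$, so $\chi(W) = 6$;
\item $\PP^1 \times \PP^1 \times \PP^1$, with $L = \cO(1,1,1)$; here $\chi(W) = 8$.
\end{enumerate}
In both cases $W$ is homogeneous, $L$ is very ample, $-K_W \sim 2L$ and $L^3 = 6$.

\begin{lemma} \label{lem:cover}
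Let $f \colon Y \to W$ be the double cover branched along a smooth divisor $D \in |2L|$. Then $Y$ is a smooth K-polystable Fano $3$-fold of degree $12$. Moreover, $\chi(Y) = -12$ in the first case and $\chi(Y) = -8$ in the second.
\end{lemma}

\begin{proof}
The $3$-fold $Y$ is smooth and $K_Y = f^*(K_W + \frac{1}{2} D) \sim -f^*L$, so $Y$ is Fano of degree $2L^3 = 12$. The smooth anticanonical divisor $D$ is a K3 surface. Hence $\chi(Y) = 2\chi(W) - \chi(D) = 2\chi(W) - 24$, which gives the stated values.

By Theorem~\ref{thm:Kstab}(a) and (b), it remains to show that $\beta_{W, \frac12 D}(E) > 0$ for every prime divisor $E$ over $W$. As $-K_W - \frac12 D \sim_\QQ -\frac12 K_W$, we have
\begin{equation} \label{eq:beta}
2 \beta_{W, \frac12 D}(E) = 2A_W(E) - \ord_E(D) - S(-K_W;E) = \beta_W(E) + A_{W,D}(E).
\end{equation}
Since $W$ is homogeneous, $\beta_W(E) \geq 0$ by Theorem~\ref{thm:Kstab}(d) and (a). Since $W$ is smooth and $D$ is smooth and irreducible, the pair $(W,D)$ is plt, and $A_{W,D}(E) > 0$ for every $E \neq D$. Finally, $A_{W,D}(D) = 0$ and
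\[
\beta_W(D) = 1 - \int_0^1 (1-x)^3 \, dx = \frac34 .
\]
So the right hand side of \eqref{eq:beta} is positive for every $E$.
\end{proof}

\subsection{The two smoothings --- proof of Theorem~\ref{thm:example}(ii)}

Consider the graded domain $R = \bigoplus_{d \geq 0} \rH^0(W, dL)$. By Bertini's theorem we may choose $s \in R_1$ and $q \in R_2$ with smooth zero divisors.

By adjunction, $(s=0)$ is a smooth del Pezzo surface of degree $6$, on which $L$ restricts to the anticanonical bundle. There is only one such surface, namely $S_6$. Kodaira vanishing gives $\rH^1(W, (d-1)L) = 0$ for all $d \geq 0$, and therefore
\[
R/(s) \simeq R(F).
\]
Lift $u \in R(F)$ to an element of $R_1$, which we still call $u$. With $\deg t = 0$ and $\deg z = \deg w = 1$, we define a projective family by
\begin{equation} \label{eq:family}
\cX = \Proj \frac{R[t,z,w]}{(s - tz, \ w^2 - z^2 - u^2 - tq)} \longrightarrow \Spec \CC[t] = \AA^1 .
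\end{equation}

\subsection*{Flatness}
The ring in \eqref{eq:family} is free of rank $2$ over $R' = R[t,z]/(s-tz)$, so it is enough to show that $R'$ is torsion free over $\CC[t]$. Suppose that $tg = (s-tz)h$ in $R[t,z]$. Reducing modulo $t$, and using that $R[z]$ is a domain, we see that $t$ divides $h$. Hence $g \in (s-tz)$. Thus $t$ is not a zero divisor in $R'$, and $R'$ embeds in the torsion free $\CC[t]$-module $R'[t^{-1}] = R[t,t^{-1}]$.

\subsection*{The central fibre}
Setting $t = 0$ in \eqref{eq:family} gives the ring $R(F)[z,w]/(w^2 - z^2 - u^2)$. So $\cX_0 \simeq X$ by Lemma~\ref{lem:equation}.

\subsection*{The other fibres}
For $t \in \CC^*$ we eliminate $z = s/t$, and find
\[
\cX_t = \Proj R[w]/(w^2 - t \, q_t), \qquad \text{where} \quad q_t = q + t^{-1}u^2 + t^{-3}s^2 \in R_2 .
\]
The section $q_t$ is a polynomial in $t^{-1}$ with constant term $q$, and having a smooth zero divisor is a Zariski open condition on $R_2$. Hence $q_t$ defines a smooth divisor $D_t \in |2L|$ for all $t$ outside a finite subset $\Sigma$ of $\CC^*$. For these $t$, the fibre $\cX_t$ is the double cover of $W$ branched along $D_t$, so Lemma~\ref{lem:cover} applies to it.

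Restrict the family to $B = \AA^1 \setminus \Sigma$. The two choices of $W$ give the two values of $e$, and Theorem~\ref{thm:example} is proved. \qed

\section{Reducibility of K-moduli} \label{sec:moduli}

We now show that the two smoothings cannot lie in the same irreducible component. Fix $n$ and $V$, and abbreviate the morphism of Theorem~\ref{thm:Kmoduli} to $\pi \colon \cM \to \rM$. For $c \in \ZZ$, let $\cU_c \subseteq \cM$ be the locus of smooth varieties with Euler characteristic $c$. These loci are pairwise disjoint. They are open, because smoothness is an open condition in flat proper families and $\chi$ is locally constant in smooth proper families.

\begin{lemma} \label{lem:opens}
The sets $U_c = \rM \setminus \pi(\cM \setminus \cU_c)$ are open in $\rM$ and pairwise disjoint. If $[Y] \in \cU_c$ and $Y$ is K-polystable, then $\pi([Y]) \in U_c$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:alper}. The $U_c$ are open because $\pi$ is closed. They are disjoint because $\pi$ is surjective and $\pi^{-1}(U_c) \subseteq \cU_c$. If $Y$ is as in the statement, then $\{[Y]\}$ and $\cM \setminus \cU_c$ are disjoint closed subsets of $\cM$, so their images are disjoint.
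\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be as in Theorem~\ref{thm:example}, and let $n \geq 3$. For $e \in \{-12,-8\}$, take the family $\cX \to B$ of Theorem~\ref{thm:example}(ii). The fibres of $\cX \times \PP^{n-3} \to B$ are Gorenstein Fano $n$-folds of volume
\[
\binom{n}{3} \cdot 12 \cdot (n-2)^{n-3} = 2n(n-1)(n-2)^{n-2} = V,
\]
and they are K-polystable by Theorem~\ref{thm:Kstab}(c) and (d). We obtain a morphism $\varphi \colon B \to \cM$ which sends $0$ to $p = [X \times \PP^{n-3}]$.

For a closed point $t \neq 0$ of $B$, the fibre $\cX_t \times \PP^{n-3}$ is smooth and has Euler characteristic $(n-2)e$. Hence $\varphi(t) \in \cU_{(n-2)e}$, and $\pi(\varphi(t)) \in U_{(n-2)e}$ by Lemma~\ref{lem:opens}. Every open neighbourhood of $0$ in $B$ contains such a point $t$. Using both values of $e$, and noting that $n - 2 \neq 0$, we conclude that:
\begin{enumerate}[label=$\bullet$]
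\item every open neighbourhood of $p$ in $\cM$ meets both of the disjoint open sets $\cU_{-12(n-2)}$ and $\cU_{-8(n-2)}$;
\item every open neighbourhood of $\pi(p)$ in $\rM$ meets both of the disjoint open sets $U_{-12(n-2)}$ and $U_{-8(n-2)}$.
\end{enumerate}
So neither $p$ nor $\pi(p)$ has an irreducible open neighbourhood.

Now, on an algebraic stack or space of finite type over $\CC$, a point lying on only one irreducible component does have such a neighbourhood, namely the complement of the other components. So does a smooth point, namely its connected component in the smooth locus. Therefore each of $p$ and $\pi(p)$ lies on at least two irreducible components and is not a smooth point. The case $n = 3$ gives (1), and the cases $n \geq 4$ give (2).
\end{proof}

\end{document}
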